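\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Regular matrix Boussinesq solitons with any number of resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $2\times2$ matrix ``good'' Boussinesq equation has everywhere regular solutions
composed of any finite collection of single, merging and splitting solitons with distinct spectral
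values. If all coefficients of the $\tau$-function are required to be positive, however, the number
of mergings is bounded in terms of the matrix size. In the $2\times2$ case the maximum is four.
\end{abstract}

\section{Introduction}
Two solitons of the ``good'' Boussinesq equation can merge into one, and one can split into two
\cite{BZ,RS}. In the scalar theory such resonances are hard to combine. Rasin and Schiff \cite{RS}
found no regular superposition of two or more of them. Huang, Kodama and Li \cite{HKL} later
classified the solutions whose $\tau$-function has nonnegative coefficients, and showed that they
contain \emph{at most one} resonance (also see \cite{Huang}). For the scalar KP-II equation, this
sign condition is equivalent to regularity, by a theorem of Kodama and Williams \cite{KW}.

This work concerns the $m\times n$ matrix equation
\begin{equation}
 \phi_{tt}-4\beta\phi_{xx}+\tfrac13\phi_{xxxx}+2(\phi_xK\phi_x)_x-2(\phi_xK\phi_t-\phi_tK\phi_x)=0\,,
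 \label{Bsq}
\end{equation}
with $\beta>0$ and a constant real $n\times m$ matrix $K$ of rank $r\geq1$. The wave profile is
$u=2\phi_x$. Dimakis, M\"uller-Hoissen and Chen \cite{DMC} constructed its soliton solutions and
studied their tropical limit, building on \cite{DM}. They secured regularity by asking for positive
coefficients in $\tau$. They proved that two mergings cannot have all coefficients positive in the
scalar and vector case, and gave regular examples with two resonances in the $2\times2$ and the
$3\times3$ case. Direct sums of scalar solutions yield $r$ resonances. We know of no earlier
construction exceeding this number, and of no upper bound for $r\geq2$.

We prove the following.
\begin{itemize}
\item If $r\geq2$, then \emph{every} finite list of distinct spectral values and soliton types is
realized by an explicit solution that is regular on all of space-time (Theorem~\ref{thm:reg}). In
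particular, there can be any number of mergings and splittings. This fails for $r=1$.
\item Let $\rho(r)$ be the largest number of mergings compatible with positivity of all coefficients
of $\tau$. Then $\rho(2)=4$, and $2r-1\leq\rho(r)<\infty$ for every $r$ (Theorem~\ref{thm:pos}). The
known case is $\rho(1)=1$ \cite{DMC,HKL}.
\end{itemize}
Hence, for each $r\geq2$, there are open families of regular solutions whose $\tau$-function has
coefficients of both signs.

Section~\ref{sec:sol} recalls the solutions. The two theorems are proved in Sections~\ref{sec:reg}
and \ref{sec:pos}, with a combinatorial lemma deferred to Appendix~\ref{app}. Open questions are
collected in Section~\ref{sec:concl}.

\section{Solutions from the binary Darboux transformation}
\label{sec:sol}
Writing $\phi(x,t)=\sqrt\beta\,\tilde\phi(\sqrt\beta x,\beta t)$, we may assume $\beta=1$. Fix
\emph{spectral values} $-2<c_1<\dots<c_N<2$, and let $p_{i1}<p_{i2}<p_{i3}$ be the roots of
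$p^3=3p+c_i$. They sum to zero, and
\begin{equation}
 -2<p_{11}<\dots<p_{N1}<-1<p_{N2}<\dots<p_{12}<1<p_{13}<\dots<p_{N3}<2\,. \label{order}
\end{equation}
We call the indices $i=1,\dots,N$ \emph{constituents}. For each of them choose disjoint nonempty
sets $A_i,B_i\subset\{1,2,3\}$ and $\omega_i\in\{0,1\}$, with $\omega_i+|A_i||B_i|\geq2$. Also choose
column vectors $\xi_{ia}\in\R^m$, $a\in A_i$, and row vectors $\eta_{ib}\in\R^n$, $b\in B_i$. With
$\vartheta(p)=px+p^2t$, let $\theta$ have the columns $\sum_a\xi_{ja}e^{\vartheta(p_{ja})}$, let
$\chi$ have the rows $\sum_b\eta_{ib}e^{-\vartheta(p_{ib})}$, and set
\[
 \Omega_{ij}=\omega_i\delta_{ij}+\sum_{a\in A_j}\sum_{b\in B_i}
 \frac{\eta_{ib}K\xi_{ja}}{p_{ib}-p_{ja}}\,e^{\vartheta(p_{ja})-\vartheta(p_{ib})}\,,
 \qquad \tau=\det\Omega\,.
\]
Then $\phi=-\theta\,\Omega^{-1}\chi$ solves (\ref{Bsq}) wherever $\tau\neq0$, and
$\tr(K\phi)=\tau_x/\tau$. This is the binary Darboux transformation in Section~2 of \cite{DMC}, with
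zero seed, $C=-C'=\mathrm{diag}(c_i)$ and $\Omega_0=\mathrm{diag}(\omega_i)$. Below, ``solution''
always means a member of this class.

\subsection{States and soliton types}
The \emph{modes} of the constituent $i$ are the pairs $(a,b)\in A_i\times B_i$, with phase
$\vartheta(p_{ia})-\vartheta(p_{ib})$. If $\omega_i=1$, there is also the mode ``off'', with phase
$0$. A \emph{state} $I$ assigns a mode to each constituent, and $\vartheta_I$ is the sum of their
phases. Let $S$ be the set of constituents that are not off, and $(a_i,b_i)$ their modes. By
multilinearity,
\begin{equation}
 \tau=\sum_I\mu_I\,e^{\vartheta_I}\,,\qquad \mu_I=\det W_I\,,\qquad
 W_I=\Big(\frac{\eta_{ib_i}K\xi_{ja_j}}{p_{ib_i}-p_{ja_j}}\Big)_{i,j\in S}\,. \label{tau}
\end{equation}
Only the products $\eta K\xi$ enter here. Factoring $K$ through $\R^r$, we may therefore take
$K=I_r$ in all statements about $\tau$.

The tropical graph of a constituent is the set where its largest phase is attained at least twice.
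Since $\vartheta(p_{ia})-\vartheta(p_{ib})=(p_{ia}-p_{ib})(x-p_{ic}t)$ for $\{a,b,c\}=\{1,2,3\}$,
there are five \emph{types}.

With two modes, the graph is a line. Its velocity is $p_{i3}$ (type R), $p_{i1}$ (type L) or
$p_{i2}$ (\emph{slow}). With three modes and $|A_i|=2$, the phases are $\vartheta(p_{ia})$,
$a=1,2,3$, up to a common summand. Two rays with velocities $p_{i1},p_{i3}$ come in, and one with
velocity $p_{i2}$ goes out (\emph{merging}). With three modes and $|B_i|=2$, the signs of the phases
are reversed, and so is the process (\emph{splitting}).

We will often use Cauchy's formula
\begin{equation}
 \det\Big(\frac{f_ig_j}{q_i-p_j}\Big)=\prod_i\frac{f_ig_i}{q_i-p_i}\;
 \prod_{i<j}\frac{(q_i-q_j)(p_i-p_j)}{(q_i-p_j)(p_i-q_j)}\,. \label{Cauchy}
\end{equation}
A factor in the last product is positive if the intervals with endpoints $p_i,q_i$ and $p_j,q_j$ are
nested or disjoint, and negative otherwise.

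\subsection{Regular and positive solutions}
We call a solution \emph{regular} if, for some $\kappa>0$,
\begin{equation}
 \tau\geq\kappa\,\max_I e^{\vartheta_I}\qquad\text{on }\R^2\,, \label{reg}
\end{equation}
and \emph{positive} if all $\mu_I>0$. Positive solutions are regular. Both properties survive small
changes of the vectors $\xi_{ia},\eta_{ib}$. Condition (\ref{reg}) excludes singularities, and it
also ensures that all expected solitons are present.

\begin{proposition}
\label{prop:asymp}
A regular solution is real analytic, and bounded together with each of its derivatives. As
$t\to\pm\infty$, uniformly in $x$ and up to an exponentially small error, $u$ is a sum of solitons
\[
 \tfrac12k^2\,\mathrm{sech}^2\big(\tfrac12k(x-vt)+\varphi\big)\,\hat u\,,\qquad
 \mathrm{rank}\,\hat u=1\,,\quad\tr(K\hat u)=1\,.
\]
There is one for each ray, in the graph of a constituent, that extends to $t=\pm\infty$. Here
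$v=p_{ic}$ is the velocity of the ray and $k=p_{ia}-p_{ib}$, with $\{a,b,c\}=\{1,2,3\}$.
\end{proposition}
\begin{proof}
The entries of $\tau\phi$ are bordered determinants. Expanding them gives
$\tau\phi=-\sum_I\Xi_I\,\mathrm{adj}(W_I)H_I\,e^{\vartheta_I}$, where $\Xi_I$ has the columns
$\xi_{ja_j}$ and $H_I$ the rows $\eta_{ib_i}$. By (\ref{reg}), the quotients $e^{\vartheta_I}/\tau$
and their derivatives are bounded. This proves the first claim.

The rays in a half-plane $\pm t>0$ have distinct velocities, so thin sectors around them are
disjoint. Outside these sectors, one phase $\vartheta_I$ exceeds all others by at least a fixed
multiple of $|t|$, and (\ref{reg}) forces $\mu_I>0$. Inside a sector, only the states $I,J$ of the
two adjacent regions contribute, up to an exponentially small error. They differ in one constituent,
and yield the stated soliton with $k=(\vartheta_I-\vartheta_J)_x$ and $\hat u=(\phi_I-\phi_J)/k$,
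where $\phi_I=-\Xi_IW_I^{-1}H_I$. From $\tr(K\phi)=\tau_x/\tau$ we get $\tr(K\hat u)=1$.

If $(W_J,\Xi_J)$ differs from $(W_I,\Xi_I)$ in a single column, then
\[
 \phi_I-\phi_J=(\Xi_J-\Xi_IW_I^{-1}W_J)\,W_J^{-1}H_I\,,
\]
and the first factor has only one nonzero column. A change of one row is analogous. Switching a
constituent off amounts to replacing its column of $W$ by a unit vector and its column of $\Xi$ by
zero. So $\hat u$ has rank one in all cases.
\end{proof}

\begin{remark}
\label{rem:shift}
We can \emph{center} the constituent $i$ at any point $(x_i,t_i)$, by evaluating each
$\vartheta(p_{ia})$ at $(x-x_i,t-t_i)$. This only multiplies its vectors by positive constants, so
the signs of the $\mu_I$ are unchanged. Suitable centers make any given state dominate at the origin
by any margin. Thus, if no $\mu_I$ vanishes, positivity means regularity for \emph{all} positions of
the constituents.
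\end{remark}

\section{Regular solutions in the case $r\geq2$}
\label{sec:reg}

\begin{theorem}
\label{thm:reg}
Let $r\geq2$ and $-2<c_1<\dots<c_N<2$, and assign to each $c_i$ any of the five types. Then there is
a regular solution with these spectral values and types. It remains regular under all sufficiently
small changes of the vectors $\xi_{ia},\eta_{ib}$.
\end{theorem}

We first choose the vectors such that $\mu_I>0$ for two families of states. We then place the
constituents such that no other state is ever dominant.

\subsection{Choice of the polarizations}
It suffices to treat $K=I_2$, since vectors can be padded with zeros. Let $\cM$ be the set of
merging constituents, and $\cD$ the set of splitting or slow ones. Put $\sigma_i=(-1)^k$ if $i$ is
the $k$-th element of $\cD$. For $\varepsilon>0$, and with $e_1,e_2$ the standard basis of $\R^2$, we
choose the following data.
\begin{center}
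\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc|l}
type & $A_i$ & $B_i$ & $\omega_i$ & vectors\\ \hline
R & $\{1\}$ & $\{2\}$ & 1 & $\xi_{i1}=e_1$,\quad $\eta_{i2}=e_1^T$\\
L & $\{3\}$ & $\{2\}$ & 1 & $\xi_{i3}=-e_2$,\quad $\eta_{i2}=e_2^T$\\
merging & $\{1,3\}$ & $\{2\}$ & 1 & $\xi_{i1}=e_1$,\quad $\xi_{i3}=-e_2$,\quad $\eta_{i2}=(1,\varepsilon^{-i})$\\
splitting & $\{2\}$ & $\{1,3\}$ & 1 & $\xi_{i2}=(1,\sigma_i\varepsilon^{i})^T$,\quad $\eta_{i1}=-e_1^T$,\quad $\eta_{i3}=\sigma_ie_2^T$\\
slow & $\{2\}$ & $\{1,3\}$ & 0 & as for splitting
\end{tabular}
\end{center}
Every mode other than ``off'' involves the root $p_{i2}$ and exactly one of $p_{i1},p_{i3}$.
Accordingly, a state is described by a partition $S=S_1\cup S_3$. We call it \emph{early} if
$S=\cD$. We call it \emph{ordered} if, for some $E\in\mathbb{Z}+\frac12$,
\begin{equation}
 S_3\cap\cM=\{i\in S\cap\cM:\ i>E\}\,,\qquad S_3\cap\cD=\{i\in S\cap\cD:\ i<E\}\,. \label{ordered}
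\end{equation}

\begin{lemma}
\label{lem:signs}
For small $\varepsilon$, we have $\mu_I>0$ for all ordered and all early states.
\end{lemma}
\begin{proof}
Write $W_I=W'+W''$, where $W'$ comes from the first and $W''$ from the second components of the
vectors. Then
\begin{equation}
 \mu_I=\sum_{X,Y\subset S,\ |X|=|Y|}(-1)^{\|X\|+\|Y\|}\,\det W''_{X,Y}\;\det W'_{S\setminus X,\,S\setminus Y}\,,
 \label{expand}
\end{equation}
where $\|X\|$ is the sum of the positions in $S$ of the elements of $X$. Each term is a constant
times $\varepsilon^{e}$, with $e=\sum_{j\in Y\cap\cD}j-\sum_{i\in X\cap\cM}i$.

The row vectors of constituents outside $\cM$, and the column vectors of those outside $\cD$, have a
single nonzero component. So a term vanishes unless $X\setminus\cM=S_3\setminus\cM$ and
$Y\setminus\cD=S_3\setminus\cD$. In particular, $|X\cap\cM|-|Y\cap\cD|$ is the same for all
contributing terms.

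Let $I$ be ordered. Up to a constant independent of $X$ and $Y$,
\[
 e=\sum_{j\in Y\cap\cD}(j-E)-\sum_{i\in X\cap\cM}(i-E)\,.
\]
By (\ref{ordered}), this has its unique minimum at $X=Y=S_3$. The corresponding term is
$\det W''_{S_3,S_3}\det W'_{S_1,S_1}$. Both matrices have the form (\ref{Cauchy}), and the signs in
the table make their diagonal entries positive. By (\ref{order}), the intervals $[p_{i1},p_{i2}]$ are
nested, and so are the intervals $[p_{i2},p_{i3}]$. Hence the leading term is positive.

Let $I$ be early and $k=|S_3|$. Now $X=S_3$, and $e$ is minimal only for the set $Y=Y_0$ of the first
$k$ elements of $\cD$. The row factors $\sigma_i$ of $W''_{X,Y_0}$ have the product $(-1)^{\|X\|}$,
which cancels the same sign in (\ref{expand}). Apart from factors that depend only on $k$, there
remains
\[
 \det\Big(\frac1{p_{i3}-p_{j2}}\Big)_{i\in X,\,j\in Y_0}\;
 \det\Big(\frac1{p_{i1}-p_{j2}}\Big)_{i\in\cD\setminus X,\,j\in\cD\setminus Y_0}\,.
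\]
Here $p_{i1}$ and $p_{i3}$ increase with $i$, and $p_{i1}<p_{j2}<p_{i3}$ for all $i,j$. By
(\ref{Cauchy}), this product is nonzero and its sign depends only on $k$. The leading term thus has
the same sign as for the early state with $S_3=Y_0$. That state is ordered, so the sign is positive.
\end{proof}

\subsection{Choice of the positions}
Let $\hat\vartheta_I$ be the phase of the state $I$ when each constituent $i$ is centered at
$(p_{i2},1)$.

\begin{lemma}
\label{lem:visible}
If $\hat\vartheta_I=\max_J\hat\vartheta_J$ at some point $(x,t)$, then $I$ is ordered or early.
\end{lemma}
\begin{proof}
In such a state, every constituent is in a mode of maximal phase. Put
\[
 \zeta_{i1}=(p_{i1}-p_{i2})\big(x-p_{i2}+p_{i3}(1-t)\big)\,,\qquad
 \zeta_{i3}=(p_{i3}-p_{i2})\big(x-p_{i2}+p_{i1}(1-t)\big)\,.
\]
A constituent $i\in S_a$ has the phase $\zeta_{ia}$ if $i\notin\cD$, and $-\zeta_{ia}$ if $i\in\cD$.
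Moreover,
\[
 \zeta_{i3}-\zeta_{i1}=(p_{i3}-p_{i1})(x-p_{i2}t)\,.
\]
Therefore $x-p_{i2}t\geq0$ on $S_3\cap\cM$ and $S_1\cap\cD$, and $x-p_{i2}t\leq0$ on $S_1\cap\cM$ and
$S_3\cap\cD$.

If $t>0$, then $x-p_{i2}t$ is strictly increasing in $i$, so $I$ is ordered. If $|x|>|t|$, these
numbers all have the sign of $x$, and again $I$ is ordered. It remains to consider $t\leq0$ and
$|x|\leq|t|$. Then $|x-p_{i2}|<1-t$. Since $p_{i3}>1$ and $p_{i1}<-1$, both $\zeta_{i1}$ and
$\zeta_{i3}$ are negative. Hence $S=\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Fix $\varepsilon$ as in Lemma~\ref{lem:signs}, and let $\mu>0$ be the smallest coefficient of an
ordered or early state. For any other state $J$, the function
$\max_I\hat\vartheta_I-\hat\vartheta_J$ is everywhere positive, by Lemma~\ref{lem:visible}. A maximum
of finitely many affine functions that is bounded below attains its infimum. So these functions have
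a common lower bound $g>0$ on $\R^2$.

Now center the constituent $i$ at $(Tp_{i2},T)$, with $T>0$. The phases become
$\vartheta^T_I(x,t)=T\hat\vartheta_I(x/T,t/T)$, and we obtain
\[
 \tau=\sum_I\mu_Ie^{\vartheta^T_I}\geq\Big(\mu-e^{-gT}\sum_J|\mu_J|\Big)\max_Ie^{\vartheta^T_I}\,.
\]
For large $T$ the bracket is positive. Since $\vartheta^T_I-\vartheta_I$ is constant, (\ref{reg})
follows. We already noted that (\ref{reg}) is an open condition on the vectors.
\end{proof}

\begin{example}
If all constituents are merging, the construction gives
\[
 \Omega_{ij}=\delta_{ij}+\frac{e^{\vartheta_{j1}-\vartheta_{i2}}}{p_{i2}-p_{j1}}
 +\varepsilon^{-i}\,\frac{e^{\vartheta_{j3}-\vartheta_{i2}}}{p_{j3}-p_{i2}}\,,\qquad
 \vartheta_{ia}=p_{ia}(x-Tp_{i2})+p_{ia}^2(t-T)\,.
\]
For small $\varepsilon$ and then large $T$, this determines a regular $2\times2$ solution. By
Proposition~\ref{prop:asymp}, it has $2N$ incoming and $N$ outgoing solitons.
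\end{example}

\begin{remark}
The assumption $r\geq2$ cannot be dropped. For two slow solitons, each of the four states dominates
in a sector, so regularity requires four positive coefficients. If $r=1$, then by (\ref{Cauchy}) the
ratio of the products of opposite coefficients is the cross-ratio of the intervals $[p_{11},p_{13}]$
and $[p_{21},p_{23}]$, or its inverse. By (\ref{order}) it is negative. This is the crossing
obstruction of \cite{HKL}.
\end{remark}

\section{The case of a positive $\tau$-function}
\label{sec:pos}

\subsection{Pure solitons}
In the absence of resonances, even positivity puts no restriction on the spectral data.

\begin{proposition}
For $r\geq2$, any distinct spectral values, with any assignment of the types R, L and slow, are
realized by a positive solution.
\end{proposition}
\begin{proof}
Take $K=I_2$, $\omega_i=1$, $A_i=\{a_i\}$ and $B_i=\{b_i\}$. To each root in use attach
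$w_{ia}=\pm\sqrt{p_{ia}+2}$. We take both signs positive for type R, and both negative for type L.
For a slow soliton we take $w_{i1}<0<w_{i3}$. Put $\eta_{ib_i}=(w_{ib_i},1)$ and
$\xi_{ja_j}=(w_{jb_j}-w_{ja_j})(1,w_{ja_j})^T$. Then $W_I$ has the entries
$(w_{jb_j}-w_{ja_j})/(w_{ib_i}-w_{ja_j})$.

By (\ref{order}), the $w$-intervals of each type are nested. Those of type L lie in $(-2,-1)$, and
those of type R in $(0,\sqrt3)$. The slow ones lie in $(-1,2)$ and contain $(0,\sqrt3)$. Now apply
(\ref{Cauchy}).
\end{proof}

\subsection{Resonant solitons}
Let $\rho(r)$ be the supremum of the number of merging constituents, over all positive solutions
with $\mathrm{rank}\,K=r$. Constituents of other types are allowed. For $K=I_r$, the substitution
$A_i\leftrightarrow B_i$, $(\eta,\xi)\mapsto(\xi^T,-\eta^T)$ transposes each $W_I$. So $\rho(r)$ is
also the supremum of the number of splitting constituents.

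\begin{theorem}
\label{thm:pos}
We have $\rho(1)=1$, $\rho(2)=4$, and $2r-1\leq\rho(r)<\infty$ for all $r$. For $r=2$, a positive
solution with four mergings exists for any four distinct spectral values.
\end{theorem}

The proof occupies the rest of this section. Fix $b\in\{1,2,3\}$, and put $q_i=p_{ib}$ and
$Q=\mathrm{diag}(q_i)$. A \emph{positive configuration with base $b$} consists of vectors
$v_{ja}\in\R^N$, $a=1,2,3$, of the form
\begin{equation}
 v_{jb}=e_j\,,\qquad (v_{ja})_i=\frac{\eta_i\,\xi_{ja}}{q_i-p_{ja}}\quad(a\neq b)\,,\qquad
 \eta_i^T,\ \xi_{ja}\in\R^r\,, \label{config}
\end{equation}
such that all $3^N$ determinants $\det(v_{1a_1},\dots,v_{Na_N})$ are positive. By (\ref{tau}), this
is the same as a positive solution with $N$ mergings and $B_i=\{b\}$. Deleting a constituent, together
with its coordinate, leaves a positive configuration.

The next lemma is a version of the invariance of displacement rank under pivoting, cf.~\cite{GKO}.

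\begin{lemma}
\label{lem:base}
For $j=1,\dots,N$, let vectors $v_{ja}\in\R^N$ be given for some values of $a$. Suppose that
$(Z-p_{ja})v_{ja}\in\cH$ for all of them, with a matrix $Z$ and a subspace $\cH$ of dimension at most
$r$. If $v_{1b_1},\dots,v_{Nb_N}$ is a basis, then in this basis the other vectors have coordinates as
in (\ref{config}), with $q_i=p_{ib_i}$.
\end{lemma}
\begin{proof}
Define $Q$ by $Qv_{jb_j}=q_jv_{jb_j}$. Then $Z-Q$ maps the basis into $\cH$, so
$(Q-p_{ja})v_{ja}\in\cH$ for all $j,a$. In this basis, write $\cH$ as the range of an $N\times r$
matrix with rows $\eta_i$.
\end{proof}

Given a positive solution, fix a mode other than ``off'' for each non-merging constituent. Every row
$i$ then uses a single root from $B_i$. The remaining $\mu_I$ are determinants of vectors as in
Lemma~\ref{lem:base}, where $Z$ is the diagonal matrix of these roots. We pass to the basis that uses
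the root $p_{jb}$ for every merging $j$, and delete the other constituents. Thus the mergings of a
positive solution yield a positive configuration, with any base $b$ we like.

For a positive configuration, we introduce the spaces of row vectors
\[
 V_d=\Big\{y\in\R^N:\ \sum_iy_i\,q_i^k\,\eta_i=0\ \text{ for }0\leq k<d\Big\}\,,\qquad
 \dim V_d\geq N-rd\,.
\]
We combine them with the sign test known from $P$-matrices and their generalizations \cite{SG}.

\begin{lemma}
\label{lem:test}
Let $0\neq y\in V_d$, and let $h\neq0$ be a real polynomial of degree at most $d$. Then, for some
$j$, the three numbers $h(p_{ja})\,yv_{ja}$, $a=1,2,3$, are nonzero and have the same sign.
\end{lemma}
\begin{proof}
Put $\tilde y=y\,h(Q)$. Since $(h(q)-h(p))/(q-p)$ has degree less than $d$ in $q$, we have
$\tilde yv_{ja}=h(p_{ja})\,yv_{ja}$. Positivity implies $\eta_i\neq0$ for all $i$. By Lagrange
interpolation, $y$ then has more than $d$ nonzero entries, so $\tilde y\neq0$.

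If the claim fails, then for each $j$ some convex combination $v_j$ of $v_{j1},v_{j2},v_{j3}$
satisfies $\tilde yv_j=0$. But $\det(v_1,\dots,v_N)>0$ by multilinearity, a contradiction.
\end{proof}

\subsubsection{The upper bounds for $r=1$ and $r=2$}
The \emph{class} of a triple $(f_1,f_2,f_3)$ of nonzero numbers is
$(\sgn f_1f_2,\,\sgn f_2f_3)$. It lies in the group $\Gamma=\{\pm\}^2$, the product of the subgroups
$\Gamma_-=\{(\pm,+)\}$ and $\Gamma_+=\{(+,\pm)\}$. The class of a polynomial $h$ at $j$ is that of
$(h(p_{ja}))_a$. By (\ref{order}), linear factors have the following classes.
\begin{center}
\begin{tabular}{c|ccc}
 & $z-p_{k1}$ & $z-p_{k2}$ & $z-p_{k3}$\\ \hline
$j<k$ & $(-,+)$ & $(-,+)$ & $(+,+)$\\
$j>k$ & $(+,+)$ & $(+,-)$ & $(+,-)$
\end{tabular}
\end{center}
So every pair in $\Gamma_-\times\Gamma_+$ with distinct entries is realized by a linear factor
vanishing at a root of the constituent $k$. Given $y$, let $s_j$ be the class of $(yv_{ja})_a$, chosen
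arbitrarily if one of these numbers is zero. By Lemma~\ref{lem:test}, there must be a $j$ at whose
roots $h$ does not vanish and has the class $s_j$.

For $r=1$ and $N=2$, take $0\neq y\in V_1$ and a factor with $k=2$ whose class at $j=1$ is not $s_1$.
This is a contradiction, and we recover the result of \cite{DMC}.

For $r=2$ and $N=5$, take $0\neq y\in V_2$. Choose $X\in\Gamma_-\setminus\{s_1\}$ and
$Y\in\Gamma\setminus\{X,s_3,s_4\}$, and write $Y=Y_-Y_+$ with $Y_\pm\in\Gamma_\pm$. As $X\neq Y$, there
is a factor with $k=2$ realizing the pair $(XY_-,Y_+)$. Multiply it by a factor with $k=5$ that has
the class $Y_-$ for $j<5$. The product has the class $X$ at $j=1$ and $Y$ at $j=3,4$. It vanishes at a
root of each of the constituents $2$ and $5$. This contradiction shows that $\rho(2)\leq4$.

\subsubsection{Four mergings for $r=2$}
Let $N=4$ and $v_{ja}=(f,\,fp_{ja},\,g,\,gp_{ja})^T$, with the following pairs $(f,g)$.
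\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|ccc}
 & $a=1$ & $a=2$ & $a=3$\\ \hline
$j=1$ & $(-1,\lambda\alpha_1)$ & $(1,1)$ & $(1,1)$\\
$j=2$ & $(1,\lambda\alpha_2)$ & $(\lambda\alpha'_2,1)$ & $(0,1)$\\
$j=3$ & $(-1,0)$ & $(-1,\lambda\alpha_3)$ & $(-\lambda\alpha'_3,1)$\\
$j=4$ & $(-\varepsilon,1)$ & $(-\varepsilon,1)$ & $(-\lambda\alpha'_4,-1)$
\end{tabular}
\end{center}
Lemma~\ref{lem:base} applies with $Z(w_1,w_2,w_3,w_4)^T=(w_2,0,w_4,0)^T$ and
$\cH=\mathrm{span}(e_2,e_4)$. It is therefore enough to make all $81$ determinants
$\Delta=\det(v_{1a_1},\dots,v_{4a_4})$ positive. Write $z_j=p_{ja_j}$, and $(f_j,g_j)$ for the
corresponding pair. Laplace expansion gives
\[
 \Delta=\sum_{i<j}(-1)^{i+j+1}f_if_j(z_j-z_i)\,g_kg_l(z_l-z_k)\,,
\]
where $k<l$ are the two remaining indices. Put $F(z)=f_1(z_1-z)$ and $G(z)=g_4(z-z_4)$. For all
choices of $a_1$ and $a_4$,
\[
 F>0\ \text{ on }(p_{11},p_{12})\,,\qquad G>0\ \text{ on }(p_{42},p_{43})\,.
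\]
At $\lambda=0$ we find
\[
 \Delta=\begin{cases}
 F(z_2)\,G(z_3)+O(\varepsilon) & a_2=1,\ a_3=3\,,\\
 F(z_3)\,G(z_2)+O(\varepsilon) & a_2\neq1,\ a_3\neq3\,,\\
 g_1\,(z_3-z_2)\,G(z_1) & a_2=1,\ a_3\neq3\,,\\
 -f_4\,(z_3-z_2)\,F(z_4) & a_2\neq1,\ a_3=3\,.
 \end{cases}
\]
Fix a small $\varepsilon>0$. By (\ref{order}), these values are positive, except that they vanish in
the third case if $a_1=1$, and in the fourth case if $a_4=3$. In these two situations we have,
respectively,
\begin{align*}
 \Delta&=\lambda\big[\alpha_1(z_3-z_2)G(z_1)+\alpha_2(z_3-z_1)G(z_2)
   +\delta_{a_3,2}\,\alpha_3(z_2-z_1)G(z_3)\big]+O(\lambda^2)\,,\\
 \Delta&=\lambda\big[\alpha'_4(z_3-z_2)F(z_4)+\alpha'_3(z_4-z_2)F(z_3)
   +\delta_{a_2,2}\,\alpha'_2(z_4-z_3)F(z_2)\big]+O(\lambda^2)\,.
\end{align*}
Since $G$ is affine, we can choose $\alpha_1,\alpha_2$, independently of $a_4$, such that the first
bracket equals $G(p_{32})>0$ for $a_3=1$. A large $\alpha_3$ then makes it positive for $a_3=2$.
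Likewise, we choose $\alpha'_3,\alpha'_4$ such that the second bracket equals $F(p_{22})>0$ for
$a_2=3$, and then take $\alpha'_2$ large. For small $\lambda>0$ all determinants are positive. Hence
$\rho(2)=4$.

A single merging is positive for suitable signs of its vectors, so $\rho(1)=1$. If groups of
constituents use complementary coordinates of $\R^r$, then $\tau$ factorizes. This gives
$\rho(r)\geq2r$ for even $r$, and $\rho(r)\geq2r-1$ for odd $r$.

\subsubsection{Finiteness for arbitrary $r$}
Put $d=2r-1$ and $\nu=rd$. A \emph{window} is a set of $\nu+1$ constituents. The \emph{consecutive
windows} $R_0,R_1,\dots$ of an ordered set are its blocks of $\nu+1$ successive elements, listed from
left to right. Sign changes of a sequence are counted after discarding zeros. We need the following
lemma, proved in Appendix~\ref{app}.

\begin{lemma}
\label{lem:Ramsey}
Let $1\leq r\leq\nu$. There is a $\delta>0$ such that the following holds for every $N_0$ and all
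sufficiently large $N$. Let $\gamma$ map the windows in $\{1,\dots,N\}$ to $\R^r$, with linearly
independent values on the $r$ consecutive windows of each $(\nu+r)$-subset. Then there is a subset
$U$ of size $N_0$ with these properties.
\begin{itemize}
\item[(a)] For each $(\nu+r+1)$-subset of $U$, the relation $\sum_{k=0}^rb_k\gamma(R_k)=0$ between
its consecutive windows, which is unique up to a factor, has nonzero coefficients of alternating sign.
\item[(b)] For a $(2\nu+1)$-subset of $U$, write these relations as
$\sum_kb_{ik}\gamma(R_{i+k})=0$, $0\leq i\leq\nu-r$. If $|\tilde b_{ik}/b_{ik}-1|\leq\delta$ for all
$i,k$, then every real solution $u_0,\dots,u_\nu$ of the equations $\sum_k\tilde b_{ik}u_{i+k}=0$ has
at most $r-1$ sign changes.
\end{itemize}
\end{lemma}

Suppose that $\rho(r)=\infty$. We will find a $y\in V_d$ for which $yv_{j1}$ and $yv_{j2}$ rarely
change sign along the support of $y$, and then contradict Lemma~\ref{lem:test}.

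\paragraph{Normalization.} Reversing the signs of all roots and of all $\xi_{ja}$ leaves
(\ref{config}) unchanged and replaces $c_j$ by $-c_j$. So there are arbitrarily large positive
configurations with all $c_j\geq0$. We take the base $b=3$. Then $q_j>1$ and
$p_{j1},p_{j2}\in[-2,0]$. By the pigeonhole principle, we may further assume
\[
 |p_{ja}-p_a^*|\leq\delta\qquad\text{for all }j\text{ and }a=1,2\,,
\]
with some $p_1^*,p_2^*\in[-2,0]$.

After a small change of the $\eta_i$, nonzero vectors in $V_d$ have more than $\nu$ nonzero entries,
and those in $V_{d+1}$ have more than $\nu+r$. Indeed, this asks for finitely many determinants to be
nonzero. Each becomes a product of Vandermonde determinants, up to sign, when the $\eta_i$ involved
are distributed evenly over the $r$ unit vectors. So none of them vanishes identically.

\paragraph{A recurrence.} For a window $R$, let $y_R$ be the unique vector in $V_d$ with support $R$
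and first nonzero entry $1$. For $p\leq1$ put
\[
 \gamma_p(R)=\sum_i\frac{(y_R)_i\,\eta_i}{q_i-p}\,,\qquad\text{so that}\qquad
 y_Rv_{ja}=\gamma_{p_{ja}}(R)\,\xi_{ja}\quad(a=1,2)\,.
\]
Each $\gamma_p$ satisfies the hypothesis of Lemma~\ref{lem:Ramsey}. Otherwise some $0\neq y\in V_d$
with at most $\nu+r$ nonzero entries would satisfy $\sum_iy_i\eta_i/(q_i-p)=0$. Then
$y(Q-p)^{-1}\in V_{d+1}$, which we have excluded.

Consider a $(\nu+r+1)$-subset with least element $i_0$ and consecutive windows $R_0,\dots,R_r$. The
$y_{R_k}$ form a basis of the vectors in $V_d$ supported on this subset. Let $y'\in V_{d+1}$ be
supported there, with $y'_{i_0}=1$. Then $y'(Q-p)=\sum_kb_k(p)\,y_{R_k}$ with \emph{affine} functions
$b_k$, and $b_0(p)=q_{i_0}-p>0$. Since $\sum_iy'_i\eta_i=0$, it follows that
\begin{equation}
 \sum_{k=0}^rb_k(p)\,\gamma_p(R_k)=0\,. \label{rec}
\end{equation}
We apply Lemma~\ref{lem:Ramsey} successively for $p=-3,\,1,\,p_1^*,\,p_2^*$, and keep only the
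resulting subset. By (a), $(-1)^kb_k$ is positive at $-3$ and at $1$, hence on $[-3,1]$. So $b_k$ has
no zero within distance $1$ of $p_a^*$. As $b_k$ is affine, this gives
\begin{equation}
 \big|\,b_k(p_{ja})/b_k(p_a^*)-1\,\big|\leq|p_{ja}-p_a^*|\leq\delta\,. \label{close}
\end{equation}

\paragraph{Few sign changes.} Color each window $R$ by the two sequences
$(\sgn\,y_Rv_{ja})_{j\in R}$, $a=1,2$. By Ramsey's theorem (see Appendix~\ref{app}), there is a
$(2\nu+1)$-subset all of whose windows have the same color. Let $R_0,\dots,R_\nu$ be its consecutive
windows and $j$ its middle element. By (\ref{rec}), (\ref{close}) and part (b) of the lemma, the
sequence $u_k=y_{R_k}v_{ja}$ has at most $r-1$ sign changes.

Now $j$ is the $(\nu+1-k)$-th element of $R_k$. So the signs of the $u_k$ are those of the common
color, read backwards. With $y=y_{R_0}$, each of the sequences $(yv_{j1})_{j\in R_0}$ and
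$(yv_{j2})_{j\in R_0}$ therefore has at most $r-1$ sign changes.

\paragraph{The contradiction.} Assign signs to the zeros in these two sequences without creating
further changes. The product of the two sign sequences changes at most $2r-2$ times. For each change,
between neighbors $j<j'$ in $R_0$, take a factor $z-z_0$ with $p_{j1}<z_0<p_{j'1}$. For $i\in R_0$,
the product $(p_{i1}-z_0)(p_{i2}-z_0)$ is negative exactly if $i\leq j$. One more factor $z+1$
reverses all signs, if needed. We obtain a polynomial $h\neq0$ of degree at most $2r-1=d$ with
\[
 h(p_{j1})\,yv_{j1}\cdot h(p_{j2})\,yv_{j2}\leq0\qquad\text{for all }j\in R_0\,.
\]
For $j\notin R_0$ we have $yv_{j3}=y_j=0$. This contradicts Lemma~\ref{lem:test} and completes the
proof of Theorem~\ref{thm:pos}. \qed

\begin{corollary}
Let $r\geq2$ and $N>\rho(r)$, for instance $r=2$ and $N\geq5$. For any $N$ distinct spectral values,
there is a nonempty open set of regular solutions with $N$ mergings whose $\tau$-function has
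negative coefficients.
\end{corollary}
\begin{proof}
By (\ref{Cauchy}), each $\mu_I$ is a nonzero polynomial in the vectors. Remove the zero sets of these
polynomials from the open set given by Theorem~\ref{thm:reg}, and apply Theorem~\ref{thm:pos}.
\end{proof}

\section{Conclusions}
\label{sec:concl}
As soon as $K$ has rank two, regularity no longer restricts which solitons and resonances can occur
together. For a large number of resonances it does restrict their positions: generically $\tau$ then
has negative terms, and by Remark~\ref{rem:shift} these can be made dominant by moving the
constituents. Already in the $2\times2$ case, the positivity criterion detects no regular solution
with five or more mergings.

We have not determined $\rho(r)$ for $r\geq3$. The upper bound provided by our proof is of Ramsey
type, and far from the linear lower bound. Coinciding spectral values, Jordan blocks and the case
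$C'\neq-C$ of \cite{DMC} have not been considered. It is also natural to ask which rank removes the
non-crossing condition of \cite{HKL} for the higher Gelfand--Dickey reductions.

\appendix
\section{Proof of Lemma~\ref{lem:Ramsey}}
\label{app}
We use two classical results.
\begin{itemize}
\item Ramsey's theorem \cite{Ramsey}. Given $s$, $N_0$ and a number of colors, every coloring of the
$s$-subsets of a sufficiently large finite set is constant on the $s$-subsets of some $N_0$-subset.
\item Lindstr\"om's lemma \cite{Lind}. Consider a weighted acyclic network in which vertex-disjoint
paths preserve the order of sources and sinks. Then each minor of the path matrix is the total weight
of the vertex-disjoint path families joining the chosen sources and sinks.
\end{itemize}
The factorization in the first step and the sign count in the last are standard in total positivity
\cite{Karlin}. For the extraction of Chebyshev systems by Ramsey's theorem, see \cite{EMRS}. The
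additional point here is that $\delta$ does not depend on $\gamma$.

\paragraph{Factorization.} For functions $f$ and $w>0$ on $s$-subsets, define a function on
$(s+1)$-subsets by
\[
 (D_wf)(S)=(f/w)(S\setminus\min S)-(f/w)(S\setminus\max S)\,.
\]
Let $\gamma^1,\dots,\gamma^r$ be the components of $\gamma$. Suppose that $D_1,\dots,D_{l-1}$ are
operators of this kind, and that $D_{l-1}\cdots D_1$ annihilates $\gamma^1,\dots,\gamma^{l-1}$. By
Ramsey's theorem, $f_l=D_{l-1}\cdots D_1\gamma^l$ has constant sign on a large subset.

This sign is not zero. Indeed, on the $r$ consecutive windows of a $(\nu+r)$-subset, the kernel of
$D_{l-1}\cdots D_1$ has dimension $l-1$, whereas $\gamma^1,\dots,\gamma^l$ are independent there. We
put $D_l=D_{|f_l|}$, which annihilates $f_l$, and continue. In the end $D_r\cdots D_1\gamma=0$.

Along the consecutive windows of any subset, this identity reads
\[
 \sum_{k=0}^r(-1)^kE_{i,i+k}\,\gamma(R_{i+k})=0\,,
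\]
where $E$ is a product of $r$ bidiagonal matrices whose two diagonals are positive. Thus $E_{i,i+k}$
is the sum of the positive weights of the $\binom rk$ paths $i+\pi(s)$, $s=0,\dots,r$, where
$\pi(0)=0$, $\pi(r)=k$, and $\pi$ has steps $0$ or $1$. This proves (a). The weights of the paths
starting at $i$ depend only on the $(\nu+r+1)$-set $R_i\cup\dots\cup R_{i+r}$.

\paragraph{Heaviest paths.} Replacing two paths by their pointwise minimum and maximum preserves the
product of their weights. So among the heaviest paths from $i$ to $i+k$ there is a pointwise largest
one, $i+\pi_k$. The same exchange shows that $\pi_0\leq\pi_1\leq\dots\leq\pi_r$. We color each
$(\nu+r+1)$-set by $(\pi_0,\dots,\pi_r)$, and take for $U$ a subset on which the color is constant.

For a $(2\nu+1)$-subset of $U$, the matrix $E$ has $\ell=\nu+1-r$ rows and $\nu+1$ columns, both
numbered from $0$. The columns of a maximal minor are $i+k_i$, with
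$0\leq k_0\leq\dots\leq k_{\ell-1}\leq r$. The paths $i+\pi_{k_i}$ are vertex-disjoint, since the
$\pi_k$ are ordered and do not depend on $i$. By Lindstr\"om's lemma, the minor is at least
$2^{-r\ell}\,\Pi$, where $\Pi=\prod_iE_{i,i+k_i}$.

The same lemma shows that all $2\times2$ minors of $E$ are nonnegative. Removing inversions one at a
time, we see that each term in the Leibniz expansion of the maximal minor has modulus at most $\Pi$.
Choose $\delta>0$ with
\[
 \ell!\,\big((1+\delta)^\ell-1\big)<2^{-r\ell}\,.
\]
If $\tilde E$ arises by multiplying the entries of $E$ by factors in $[1-\delta,1+\delta]$, then all
maximal minors of $\tilde E$ are positive.

\paragraph{Sign changes.} The equations in (b) say that $\sum_j(-1)^ju_j\tilde E_j=0$, where the
$\tilde E_j$ are the columns of such a matrix. Suppose that $u$ alternates strictly in sign at
$j_0<\dots<j_r$, and let $J$ be the set of the other $\ell-1$ indices. Then
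\[
 \sum_{s=0}^r(-1)^{j_s}u_{j_s}\det(\tilde E_{j_s},\tilde E_J)=0\,.
\]
Exactly $j_s-s$ elements of $J$ precede $j_s$, so the determinant has the sign $(-1)^{j_s-s}$. All
terms of the sum are therefore nonzero and of the same sign, which is impossible. This proves (b).
\qed

\begin{thebibliography}{99}

\bibitem{BZ}
Bogdanov L and Zakharov V 2002 The Boussinesq equation revisited {\em Physica D} {\bf 165} 137--162

\bibitem{RS}
Rasin A and Schiff J 2017 B\"acklund transformations for the Boussinesq equation and merging
solitons {\em J. Phys. A: Math. Theor.} {\bf 50} 325202

\bibitem{HKL}
Huang S, Kodama Y and Li C 2024 Non-crossing permutations for the KP solitons under the
Gel'fand-Dickey reductions and the vertex operators, arXiv:2407.01900

\bibitem{Huang}
Huang S 2026 On singular solitons of the KP equation and the Go-diagrams, arXiv:2606.04663

\bibitem{KW}
Kodama Y and Williams L 2013 The Deodhar decomposition of the Grassmannian and the regularity of KP
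solitons {\em Adv. Math.} {\bf 244} 979--1032

\bibitem{DMC}
Dimakis A, M\"uller-Hoissen F and Chen X-M 2018 Matrix Boussinesq solitons and their tropical limit,
arXiv:1805.09711

\bibitem{DM}
Dimakis A and M\"uller-Hoissen F 2017 Matrix KP: tropical limit and Yang-Baxter maps,
arXiv:1708.05694

\bibitem{GKO}
Gohberg I, Kailath T and Olshevsky V 1995 Fast Gaussian elimination with partial pivoting for
matrices with displacement structure {\em Math. Comp.} {\bf 64} 1557--1576

\bibitem{SG}
Sznajder R and Gowda M S 1995 Generalizations of $P_0$- and $P$-properties; extended vertical and
horizontal linear complementarity problems {\em Linear Algebra Appl.} {\bf 223/224} 695--715

\bibitem{Ramsey}
Ramsey F 1930 On a problem of formal logic {\em Proc. London Math. Soc.} {\bf 30} 264--286

\bibitem{Lind}
Lindstr\"om B 1973 On the vector representations of induced matroids {\em Bull. London Math. Soc.}
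{\bf 5} 85--90

\bibitem{Karlin}
Karlin S 1968 {\em Total Positivity} (Stanford: Stanford University Press)

\bibitem{EMRS}
Eli\'a\v{s} M, Matou\v{s}ek J, Rold\'an-Pensado E and Safernov\'a Z 2013 Lower bounds on geometric
Ramsey functions, arXiv:1307.5157

\end{thebibliography}
\end{document}
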